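\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Chom}{C_{\rm hom}}
\newcommand{\Chet}{C_{\rm het}}
\def\bra#1{\langle #1\vert}
\def\ket#1{\vert #1\rangle}

\begin{document}

\title{Validity and failure of the Gaussian maximizers conjecture for noisy
heterodyne measurements with feedforward}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holevo and Filippov proved that Gaussian encodings attain the
energy-constrained capacity of every fixed noisy heterodyne measurement. We
treat the larger class of Gaussian receivers with feedforward, with arbitrary
quantum encodings. Let $\eta$ be the efficiency and $N$ the mean photon number.
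For $\eta N\le 1/4$ we prove that the Gaussian encoding with homodyning is
optimal among all encodings and all one-mode receivers of this class. For
$\eta=1$ it is optimal at every energy, even against joint multimode receivers.
For $\eta(1-\eta)N\ge2$ Gaussian encodings are not optimal: three homodyne
detectors and one feedforward step exceed the heterodyne capacity by a constant.
This also refutes a published no-go statement on feedforward. The low-energy
result rests on a sharp log-Sobolev type inequality for adaptive measurements.
\end{abstract}

\section{Introduction}

The rate at which light can carry classical information depends on the
measurements available to the receiver. The standard equipment consists of beam
splitters, squeezers and homodyne detectors. A fixed arrangement of these
devices is a Gaussian measurement, of which noisy heterodyning is the general
one-mode example. The same equipment can also be used with feedforward: a part
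of the pulse is measured, and the outcome decides how the rest is measured.

The Gaussian maximizers conjecture asserts that the energy-constrained capacity
is attained on a Gaussian encoding. It was proved for phase-insensitive channels
in~\cite{ghg}, and for Gaussian measurements under a threshold condition
in~\cite{hk}. Holevo~\cite{h} settled noisy homodyning, and Holevo and
Filippov~\cite{hf} settled noisy heterodyning beyond the threshold. Recently the
conjecture was proved for all one-mode~\cite{ji,alg} and all multimode~\cite{ga}
Gaussian channels. A receiver with feedforward is in general not a Gaussian
channel, so these results do not apply to it.

Feedforward is known to improve phase estimation~\cite{wiseman,wk}, and it has
been used to optimize the information extracted from given ensembles of coherent
states~\cite{bargatin}. For the capacity, the available statements are negative.
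Takeoka and Guha~\cite{tg} state that, with coherent signals, no Gaussian
receiver with feedforward improves on time sharing between homodyning and
heterodyning. Lee, Ji, Park and Nha~\cite{lee} found the corresponding benchmark
for Gaussian encodings and collective Gaussian measurements. Rosati, Mari and
Giovannetti~\cite{rmg} showed, for coherent signals, that adaptive passive
interferometers do not improve on the one-mode detectors that follow them.

In the present paper we allow both arbitrary encodings and arbitrary
feedforward. We first extend the key inequality of~\cite{hf} to this setting
(Proposition~\ref{p-hf}). The main result, Theorem~\ref{main}, gives the exact
capacity at low energy for every efficiency, and at all energies for ideal
detectors. In both cases the optimal encoding is Gaussian. The theorem also shows
that some restriction on the energy is necessary, since for every imperfect
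efficiency Gaussian encodings cease to be optimal at high energy. The example
that proves this contradicts the statement of~\cite{tg}.

\section{Capacity of noisy heterodyning: fixed receivers}\label{s-fixed}

We use the quadratures $R=(R_1,R_2)=\sqrt2\,(q,p)$. Thus $[R_1,R_2]=2i$,
$|R|^2=4a^*a+2$, and the vacuum has covariance matrix $I$. The coherent state
with mean $x\in\mathbb R^2$ is $\ket{x}$. An encoding is a probability
distribution $\pi(d\rho)$ on states whose average $\bar\rho$ satisfies
$\Tr\bar\rho\,a^*a\le N$, so that the oscillator energy is at most $E=N+1/2$. It
is \emph{Gaussian} if it consists of normally distributed displacements of one
Gaussian state. We write $P_\rho$ for the law of the outcome, $\mathcal I$ for
the Shannon information in nats, and $h(P\|Q)$ for the relative entropy. For
every probability distribution $Q$ on the outcomes,
\begin{equation}\label{dual}
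\mathcal I\le\int h(P_\rho\|Q)\,\pi(d\rho).
\end{equation}

A noisy heterodyne measurement has noise powers $\beta_q\le\beta_p$ with
$\beta_q\beta_p\ge1/4$. On $\ket x$ it returns the components of $x$ with
independent normal errors, whose precisions (inverse variances) are
\[
j_q=\frac1{1+2\beta_q},\qquad j_p=\frac1{1+2\beta_p}.
\]
It is realized by sending the fractions $j_q$ and $j_p$ of the light to two ideal
homodyne detectors. We call $\eta=j_q+j_p$ its \emph{efficiency}. The condition
$\beta_q\beta_p\ge1/4$ is equivalent to $\eta\le1$.

Put $E_0=\frac12\bigl(\beta_p-\beta_q+\sqrt{\beta_p/\beta_q}\bigr)$.
By~\cite{hk,h,hf}, the capacity is attained on a Gaussian encoding and equals
\begin{align}
&\ln\frac{E+(\beta_q+\beta_p)/2}{\sqrt{\beta_q\beta_p}+1/2}
 &&\text{if }E\ge E_0,\label{within}\\
&\ln\frac{\sqrt{1+8E\beta_q+4\beta_q^2}-1}{2\beta_q}
 &&\text{if }E\le E_0.\label{beyond}
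\end{align}
Homodyning is included as the case $\beta_p=\infty$. For $j_q=j_p=\eta/2$ and for
$j_q=\eta$, $j_p=0$ these formulas give, respectively,
\begin{equation}\label{rates}
\Chet(N)=\ln(1+\eta N),\qquad \Chom(N)=\ln(1+z),
\end{equation}
where $z\ge0$ is defined by
\begin{equation}\label{z}
(1-\eta)z^2+2z=4\eta N.
\end{equation}
Both functions are increasing and concave, and
\begin{equation}\label{slope}
\Chom'(N)=\frac{2\eta}{(1+z)(1+(1-\eta)z)}.
\end{equation}

The best fixed measurement of efficiency $\eta$ is one of these two
(cf.~\cite{lee}). Indeed, as $j_q$ grows from $\eta/2$ to $\eta$, both
$\beta_q+\beta_p$ and $E_0$ increase, so \eqref{within} applies on an initial
interval. With $w=\sqrt{\beta_q\beta_p}$ we have
$2(1-\eta)(\beta_q+\beta_p)=4\eta w^2+\eta-2$. For $\eta<1$ the fraction in
\eqref{within} is therefore a convex function of $w$ divided by $w+1/2$, and for
$\eta=1$ it is increasing in $j_q$. In either case it is maximal at an end of the
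interval. From the right end onwards \eqref{beyond} applies, and it increases
with $j_q$. Allowing time sharing, we obtain the benchmark
\[
C_G(\eta,\cdot)=\text{the least concave majorant of }\max\{\Chom,\Chet\}.
\]

\section{Problem formulation in terms of stochastic control}\label{s-control}

An $n$-mode \emph{receiver with feedforward} of efficiency $\eta\in(0,1]$ acts as
follows. Each signal mode undergoes pure loss with transmissivity $\eta$, and
finitely many vacuum modes are appended. A bounded number of steps follows. In
each step a Gaussian unitary is applied, the first quadrature of one mode is
measured, and that mode is discarded. The unitary may be any measurable function
of the earlier outcomes.

Let $C(\eta,\cdot)$ be the least concave majorant of the supremum of $\mathcal I$
over all encodings and all one-mode receivers. This is the capacity when the
modes of a codeword are measured one after another, each receiver being chosen
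from all earlier outcomes. Achievability follows from Shannon's coding theorem
and time sharing. The converse, also for entangled codewords, follows from Fano's
inequality, the chain rule and concavity.

Let $C_\infty(\eta,N)$ be the supremum of $\mathcal I/n$ over all $n$, all
$n$-mode receivers, and all encodings with mean photon number at most $nN$. Then
$C_G\le C\le C_\infty$.

We begin by reducing one-mode receivers to homodyning with a controlled phase,
the scheme studied in~\cite{wiseman,wk}.

\begin{lemma}\label{l-form}
For every one-mode receiver of efficiency $\eta$ there is a non-anticipating,
possibly randomized, control $e_\tau\in\mathbb R^2$, $|e_\tau|=1$, with the
following property. On every coherent state $\ket x$, the outcomes are obtained
by a processing, independent of $x$, of the record
\begin{equation}\label{record}
dY_\tau=e_\tau\cdot x\,d\tau+dW_\tau,\qquad 0\le\tau\le\eta,
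\end{equation}
where $W$ is a Brownian motion. Moreover, every Gaussian encoding gives
$\mathcal I\le\max\{\Chom,\Chet\}$.
\end{lemma}

\begin{proof}
Given the earlier outcomes, the unmeasured modes are in a Gaussian state. Its
mean is affine in $x$ and its covariance does not depend on $x$. After a known
affine change, the $k$th outcome is therefore $\sqrt{\delta_k}\,e_k\cdot x$ plus
a standard normal variable, where $\delta_k\ge0$ and the unit vector $e_k$ depend
only on the earlier outcomes.

Fix a sequence of outcomes and freeze the unitaries at the values chosen along
it. This gives a fixed receiver with the same likelihood at that sequence. First
let $\eta=1$. Up to constants, the frozen receiver measures a commuting family
$b_1R_1+b_2R_2+F$, where $b_1,b_2$ are real vectors and $F$ is a vector of
ancilla quadratures. The covariance matrix of this family in $\ket x$ is
\[
S=bb^*+\langle FF^T\rangle\ge bb^*,\qquad b=b_1-ib_2 .
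\]
Comparing the terms quadratic in $x$ in the two log-likelihoods gives
\[
\sum_k\delta_k=b_1^TS^{-1}b_1+b_2^TS^{-1}b_2=b^*S^{-1}b\le1 .
\]
Loss replaces $x$ by $\sqrt\eta\,x$, so in general $\sum_k\delta_k\le\eta$. Now
realize step $k$ by running \eqref{record} for time $\delta_k$ with
$e_\tau=e_k$, and continue arbitrarily up to time $\eta$. Steps with
$\delta_k=0$ are simulated by independent randomness.

For a Gaussian encoding, the posterior law of the displacement coincides with
that for the frozen receiver. It is normal, with a covariance determined by the
frozen receiver alone. Hence $\mathcal I$ is the average of the informations of
the frozen receivers. Each of these is, up to a phase rotation, a fixed
measurement of efficiency at most $\eta$, so Sec.~\ref{s-fixed} applies.
\end{proof}

Thus $C_G$ is the optimal rate both for fixed receivers with arbitrary encodings
and for receivers with feedforward with Gaussian encodings. The Gaussian
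maximizers conjecture for receivers with feedforward is the equality $C=C_G$.

We next pass to general states. Call $\rho$ \emph{regular} if it is supported on
finitely many number states and $\rho\ge\varepsilon\ket0\bra0$ for some
$\varepsilon>0$. Every state of finite energy is a trace-norm limit of regular
states with converging energy. Relative entropy is lower semicontinuous and does
not increase under processing. So an upper bound on $h(P_\rho\|Q)$ that is affine
in the energy need only be proved for regular states and for the full record $Y$.

Let $P_0$ be the law of the record for $x=0$, and put
\begin{gather*}
y_\tau=\int_0^\tau e\,dY,\qquad j_\tau=\int_0^\tau ee^T\,d\tau',\\
Z(y,j)=\Tr\rho\,{:}\exp\bigl(y\cdot R-\tfrac12R^TjR\bigr){:}\,,
\end{gather*}
where the colons denote normal ordering. Let $\mu_\tau$ and $\Gamma_\tau$ be the
gradient and the Hessian of $\ln Z$ in $y$, evaluated at $(y_\tau,j_\tau)$.

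\begin{lemma}\label{l-filter}
For a regular $\rho$, the outcomes are obtained by the processing of
Lemma~\ref{l-form} from a record with law $P_\rho=Z(y_\eta,j_\eta)P_0$. Under
$P_\rho$ there is a Brownian motion $W$ such that
\begin{equation}\label{filter}
\begin{gathered}
dY=e\cdot\mu\,d\tau+dW,\qquad d\mu=\Gamma e\,dW,\\
d\Gamma=-\Gamma ee^T\Gamma\,d\tau+d(\text{martingale}).
\end{gathered}
\end{equation}
Furthermore, $|\mu_0|^2+\tr\Gamma_0=4\Tr\rho\,a^*a$, and for $\tau<1$
\begin{equation}\label{ur}
I+(1-\tau)\Gamma_\tau>0,\qquad\det\bigl(I+(1-\tau)\Gamma_\tau\bigr)\ge1 .
\end{equation}
In particular, $\tr\Gamma_\tau\ge0$ on $[0,\eta]$.
\end{lemma}

\begin{proof}
By Girsanov's theorem, \eqref{record} has density
$\exp(y_\eta\cdot x-\frac12x^Tj_\eta x)$ with respect to $P_0$. This is the
expectation of the normally ordered exponential in $\ket x$. The matrix elements
of an operator $X$ between number states are, up to factorials, the Taylor
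coefficients of $e^{|x|^2/4}\bra xX\ket x$ in $(x_1\pm ix_2)/2$. Comparing these
coefficients proves the first claim.

The function $Z$ is a polynomial, and its derivative in $j$ in the direction
$ee^T$ equals $-\frac12(e\cdot\nabla_y)^2Z$. Hence $Z$ and all its
$y$-derivatives are $P_0$-martingales, with $dZ=Z\,e\cdot\mu\,dY$. Since
$\tr j_\tau=\tau$, the normally ordered exponential equals $K^*K$ with
\[
K=(1-\tau)^{a^*a/2}\exp(\zeta a+\zeta'a^2)
\]
for suitable $\zeta,\zeta'\in\mathbb C$. Thus $Z\ge\varepsilon$, all derivatives
of $\ln Z$ grow at most polynomially in $y$, and they have finite moments of all
orders. It follows that $\mu=\nabla Z/Z$ and $\Gamma+\mu\mu^T=\nabla^2Z/Z$ are
$P_\rho$-martingales, and It\^o's formula gives \eqref{filter}.

Finally, $Ka=(1-\tau)^{-1/2}aK$. Therefore the state $K\rho K^*/Z$ has mean
$\sqrt{1-\tau}\,\mu_\tau$ and covariance matrix $I+(1-\tau)\Gamma_\tau$. At
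$\tau=0$ this gives the stated value, and \eqref{ur} is the uncertainty relation.
A positive $2\times2$ matrix with determinant at least $1$ has trace at least
$2$. So $\tr\Gamma_\tau\ge0$, also at $\tau=1$ by continuity.
\end{proof}

To illustrate the method, we extend the main inequality of~\cite{hf}. The
argument follows Lehec's stochastic proof of the log-Sobolev
inequality~\cite{lehec}.

\begin{proposition}\label{p-hf}
If a receiver with feedforward satisfies $j_\eta\le\chi I$ almost surely for a
constant $\chi$, then $h(P_\rho\|P_0)\le2\chi\Tr\rho\,a^*a$ for all $\rho$.
\end{proposition}

\begin{proof}
Since $\mu$ and $|\mu|^2+\tr\Gamma$ are martingales,
\begin{align*}
2h(P_\rho\|P_0)&=\E\int_0^\eta(e_\tau\cdot\mu_\tau)^2d\tau
\le\E\,\mu_\eta^Tj_\eta\mu_\eta\\
&\le\chi\,\E\bigl(|\mu_\eta|^2+\tr\Gamma_\eta\bigr)=4\chi\Tr\rho\,a^*a .\qedhere
\end{align*}
\end{proof}

Take a fixed measurement, and rescale the quadratures so that the squeezed vacuum
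with $\langle q^2\rangle=\delta$ becomes the vacuum. For
$4\delta^2\beta_p\ge\beta_q$ the larger precision is
$\chi=\delta/(\beta_q+\delta)$. The bound becomes
$\langle q^2+4\delta^2p^2-2\delta\rangle_\rho/[2(\beta_q+\delta)]$, which is the
relative entropy form of Proposition~2 of~\cite{hf}.

\section{Capacity of noisy heterodyning: receivers with feedforward}

\begin{theorem}\label{main}
Let $0<\eta\le1$ and $N>0$, and let $z$ be given by \eqref{z}.
\begin{itemize}
\item[(a)] \textbf{Low energy.} If
\begin{equation}\label{low}
(1+z)\bigl(1+(1-\eta)z\bigr)\le2,
\end{equation}
in particular if $\eta N\le1/4$, then $C(\eta,N)=\Chom(N)$.
\item[(b)] \textbf{Ideal detectors.} For all $N$,
$C_\infty(1,N)=C(1,N)=\ln(1+2N)$. For general $\eta$,
\[
C_\infty(\eta,N)\le\ln(1+2\eta N)\le C_G(\eta,N)+\min\{\eta(1-\eta)N,\ \ln2\}.
\]
\item[(c)] \textbf{High energy.} If $\eta(1-\eta)N\ge2$, then
$C(\eta,N)>C_G(\eta,N)$. If $\eta(1-\eta)N\ge7/2$, then
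$C(\eta,N)\ge C_G(\eta,N)+1/500$.
\end{itemize}
\end{theorem}

We deduce the theorem from three propositions, which are proved in the next three
sections.

\begin{proposition}\label{p-lsi}
Let $\eta<1$ and assume \eqref{low}. For every one-mode receiver with feedforward
of efficiency $\eta$ there is a probability distribution $Q$ such that, for all
$\rho$,
\begin{equation}\label{lsi}
h(P_\rho\|Q)\le\Chom(N)+\Chom'(N)\bigl(\Tr\rho\,a^*a-N\bigr).
\end{equation}
\end{proposition}

\begin{proposition}\label{p-det}
Let the average state of an encoding on any number of modes have covariance
matrix $\alpha$. Then every receiver with feedforward of efficiency $1$ satisfies
\begin{equation}\label{det}
\mathcal I\le\tfrac12\ln\det\alpha .
\end{equation}
For each $\alpha$, equality holds for some Gaussian encoding and fixed receiver.
\end{proposition}

\begin{proposition}\label{p-gain}
If $\eta N\ge1$, there are an encoding by coherent states with mean photon number
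$N$ and a one-mode receiver of efficiency $\eta$, with three homodyne detectors
and one feedforward step, such that
\begin{equation}\label{gain}
\mathcal I\ge\ln(1+\eta N)+\frac1{500}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) By \eqref{dual} and \eqref{lsi}, the function $C(\eta,\cdot)$ lies below the
tangent to $\Chom$ at $N$. Hence $C(\eta,N)=\Chom(N)$. By \eqref{z}, the left
side of \eqref{low} equals $1+4\eta N-\eta z$, so $\eta N\le1/4$ implies
\eqref{low}.

(b) After the loss, the average state of $n$ modes has
$\tr\alpha\le2n(1+2\eta N)$. Inequality \eqref{det} and the inequality of
arithmetic and geometric means give $\mathcal I\le n\ln(1+2\eta N)$. For $\eta=1$
this equals $n\Chom(N)$. In general $\ln(1+2\eta N)\le\Chet(N)+\ln2$. Also, since
$z\le2\eta N$,
\[
\ln(1+2\eta N)-\Chom(N)\le\frac{2\eta N-z}{1+z}
=\frac{(1-\eta)z^2}{2(1+z)}\le\eta(1-\eta)N .
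\]

(c) Put $N_\times=2/[\eta(1-\eta)]$. By \eqref{z}, $\Chom\ge\Chet$ exactly on
$[0,N_\times]$. By \eqref{slope},
$\Chom'(N_\times)=\frac23\Chet'(N_\times)$.

Suppose $\eta(1-\eta)N\ge7/2$. Then $1+\eta N\ge\frac32(1+\eta N_\times)$, so the
tangent to $\Chet$ at $N$ has slope at most $\Chom'(N_\times)$. It lies above the
common value of the two functions at $N_\times$, and hence above $\Chom$ on
$[0,N_\times]$. Therefore $C_G(\eta,N)=\Chet(N)$, and \eqref{gain} gives the
second claim.

The function $\max\{\Chom,\Chet\}$ is concave on each side of $N_\times$, its
slope jumps upwards there, and it equals $C_G$ for large $N$. So $C_G$ is
obtained by replacing it with a chord over a bounded interval having $N_\times$
in its interior. For $N\ge N_\times$, the time sharing that attains $C_G$
therefore gives positive weight to heterodyning at some $N'\ge N_\times$. Since
$\eta N'\ge2$, Proposition~\ref{p-gain} strictly improves that component.
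\end{proof}

\section{Proof of the log-Sobolev type inequality \eqref{lsi}}

Define $t$ and $s$ by
\begin{equation}\label{st}
t=\frac z{1+z},\qquad
1+\eta s=(1+z)\bigl(1+(1-\eta)z\bigr)=\frac{1-\eta t}{(1-t)^2}.
\end{equation}
Then $s+z=4N$. The optimal encoding for homodyning uses squeezed states with
covariance $\operatorname{diag}(1-t,1+z)$, and its average state has covariance
$\operatorname{diag}(1+s,1+z)$. Condition \eqref{low} says that $\eta s\le1$. It
implies $z\le1$, that is, $t\le1/2$.

For $0\le\tau\le\eta$ put
\begin{gather*}
k=\frac s{1+s\tau},\qquad g=-\frac t{1-t\tau},\qquad
A=\frac{(1+s\tau)(\eta-\tau)}{1+\eta s},\\
\kappa=1-2Ak,\qquad
B=\frac{\tau(1-t\tau)(\eta-\tau)(s-t-st\tau)}{1-\eta t}.
\end{gather*}
A dot denotes the derivative in $\tau$. Note that $A(\eta)=B(\eta)=B(0)=0$, and
that $2A(0)=\Chom'(N)$ by \eqref{slope}.

\begin{lemma}\label{l-coef}
On $[0,\eta]$ we have $\dot A=-\kappa$, $0\le\kappa\le1$, and
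\begin{equation}\label{Bfacts}
\dot B=1+2Bg-\kappa\,\frac{(1-t\tau)^2}{(1-t)^2},\qquad
0\le B\le2(1-\kappa)(1-\tau).
\end{equation}
\end{lemma}

\begin{proof}
Both $\kappa$ and $-\dot A$ equal $(1-\eta s+2s\tau)/(1+\eta s)$, which lies in
$[0,1]$ because $\eta s\le1$. Using \eqref{st}, one checks that
\[
\frac B{(1-t\tau)^2}=\frac\tau{1-t\tau}-\frac{\tau(1-\eta s+s\tau)}{1-\eta t}
=\frac\tau{1-t\tau}-\frac{A(0)-A}{(1-t)^2}.
\]
Differentiation gives the formula for $\dot B$. Next,
\[
B=(1-\kappa)\,\frac{\tau(1-t\tau)}{2(1-t)^2}\,\Bigl(1-t\tau-\frac ts\Bigr).
\]
The middle factor lies in $[0,1]$, since $\tau(1-t\tau)\le1-t$ for $t\le1/2$. By
\eqref{st}, $t/s=\eta(1-t)^2/(2-t-\eta)$, so the last factor equals
\[
t(1-\tau)+(2-t)(1-\eta)\,\frac{1-t}{2-t-\eta}.
\]
This lies between $0$ and $t(1-\tau)+(2-t)(1-\tau)=2(1-\tau)$.
\end{proof}

The next lemma shows that no choice of the phase can exceed the rate obtained
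with the optimal squeezed state and fixed homodyning.

\begin{lemma}\label{l-point}
Let $\gamma_1\le\gamma_2$ be the eigenvalues of a matrix $\Gamma$ satisfying
\eqref{ur}. Put
\begin{align*}
F_1&=(\dot B-1)\gamma_1-\kappa\gamma_2-B\gamma_1^2,\\
F_2&=(\dot B-\kappa)\gamma_1-\gamma_2,\\
F_*&=(\dot B-1)g-\kappa z-Bg^2 .
\end{align*}
Then $F_1\le F_*$ and $F_2\le F_*$.
\end{lemma}

\begin{proof}
By \eqref{ur}, $\gamma_1>-1/(1-\tau)$ and
$\gamma_2\ge-\gamma_1/(1+(1-\tau)\gamma_1)$. Hence $F_1\le\Phi(\gamma_1)$, where
\[
\Phi(\gamma)=(\dot B-1)\gamma+\frac{\kappa\gamma}{1+(1-\tau)\gamma}-B\gamma^2
\]
is concave for $\gamma>-1/(1-\tau)$. We have $1+(1-\tau)g=(1-t)/(1-t\tau)$. So
$\Phi(g)=F_*$, and $\Phi'(g)=0$ by \eqref{Bfacts}. Therefore $F_1\le F_*$, and
also $F_*\ge\Phi(0)=0$.

If $\gamma_1\ge0$, then $F_2\le(\dot B-\kappa-1)\gamma_1\le0\le F_*$, because
$\dot B\le1$. If $\gamma_1<0$, then $\gamma_2\ge|\gamma_1|$ and
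$|\gamma_1|<1/(1-\tau)$, so
\[
F_1-F_2=(1-\kappa)(\gamma_2-\gamma_1)-B\gamma_1^2
\ge|\gamma_1|\Bigl(2(1-\kappa)-\frac B{1-\tau}\Bigr)\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-lsi}]
Define a functional $m_\tau\in\mathbb R^2$ of the record by
\[
dm=k\,e\,(dY-e\cdot m\,d\tau),\qquad m_0=0 .
\]
The exponential
$\exp\bigl(\int_0^\eta e\cdot m\,dY-\frac12\int_0^\eta(e\cdot m)^2d\tau\bigr)$
has $P_0$-expectation at most $1$. Let $Q$ be the probability distribution whose
density is proportional to it. It does not depend on $\rho$. For a regular $\rho$
put $v=\mu-m$. By \eqref{filter},
\begin{equation}\label{girs}
2h(P_\rho\|Q)\le\E\int_0^\eta(e\cdot v)^2\,d\tau,
\end{equation}
and $dv=-k\,e\,(e\cdot v)\,d\tau+(\Gamma-k)e\,dW$.

Consider the process
\[
V_\tau=A\bigl(|v|^2+\tr\Gamma\bigr)+B\gamma_1,
\]
where $\gamma_1$ is the smaller eigenvalue of $\Gamma_\tau$. It satisfies
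$V_\eta=0$ and $V_0=4A(0)\Tr\rho\,a^*a$. The drift of $|v|^2+\tr\Gamma$ is
\[
-2k(e\cdot v)^2+|(\Gamma-k)e|^2-|\Gamma e|^2
=k^2-2k(e\cdot v)^2-2k\,e^T\Gamma e .
\]

To treat $\gamma_1$, approximate it by the smooth concave function
$\frac12\bigl(\tr\Gamma-\sqrt{(\gamma_2-\gamma_1)^2+\epsilon^2}\bigr)$ of
$\Gamma$. Its second-order It\^o term is nonpositive and can be dropped, since
$B\ge0$. Its gradient is bounded. As $\epsilon\to0$ the gradient tends to the
projection $\Pi$ onto the lower eigenvector, or to $\Pi=I/2$ if
$\gamma_1=\gamma_2$. With $\vartheta=e^T\Pi e\in[0,1]$ we have in both cases
\[
\tr(\Pi\,\Gamma ee^T\Gamma)=\vartheta\gamma_1^2,\qquad
e^T\Gamma e=\vartheta\gamma_1+(1-\vartheta)\gamma_2 .
\]
All stochastic integrals have zero mean, by the moment bounds in the proof of
Lemma~\ref{l-filter}. Using $\dot A=-\kappa$, $2Ak=1-\kappa$ and dominated
convergence, we obtain
\begin{multline*}
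\E\int_0^\eta(e\cdot v)^2d\tau-V_0\\
\le\E\int_0^\eta\Bigl[-\kappa\bigl(|v|^2-(e\cdot v)^2\bigr)+Ak^2
+\vartheta F_1+(1-\vartheta)F_2\Bigr]d\tau .
\end{multline*}
The first term in the bracket is nonpositive. By \eqref{girs} and
Lemma~\ref{l-point},
\begin{equation}\label{almost}
2h(P_\rho\|Q)\le4A(0)\Tr\rho\,a^*a+\int_0^\eta(Ak^2+F_*)\,d\tau .
\end{equation}

It remains to evaluate the integral. Put $U=A(g+z)+Bg$. Since $\dot g=-g^2$,
\[
Ak^2+F_*=\dot U+A(k-g)^2,\qquad\int_0^\eta\dot U\,d\tau=-A(0)(z-t).
\]
Substitute $\xi=(1+s\tau)/(1-t\tau)$, which runs from $1$ to $\xi_1=(1+z)^2$.
This gives
\[
\int_0^\eta A(k-g)^2d\tau=\int_1^{\xi_1}\Bigl(\frac1\xi-\frac1{\xi_1}\Bigr)d\xi
=2\ln(1+z)-A(0)(s+t).
\]
As $s+z=4N$, the integral in \eqref{almost} equals $2\ln(1+z)-4A(0)N$. This
proves \eqref{lsi}.
\end{proof}

\section{Proof of the determinant inequality \eqref{det}}

For a single homodyne measurement, the use of the entropic uncertainty relation
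below goes back to Hall~\cite{hall}. The determinant allows the argument to be
iterated along an adaptive sequence of measurements.

\begin{proof}[Proof of Proposition~\ref{p-det}]
We use induction on the number of steps. With no steps, $\mathcal I=0$ and
$\det\alpha\ge1$. Appending vacuum modes and applying Gaussian unitaries preserve
$\det\alpha$. We may therefore assume that the first step measures $R_1$, with
outcome $y$. Let $R_2$ be the conjugate quadrature, and let $R'$ collect the
quadratures of the other modes. Taking Schur complements gives
\begin{equation}\label{schur}
\det\alpha=\alpha_{11}\cdot\det\alpha'\cdot\sigma,
\end{equation}
where, with variances taken in $\bar\rho$,
\[
b^T\alpha'b=\min_c\operatorname{Var}(b\cdot R'-cR_1),\qquad
\sigma=\min_{b,c}\operatorname{Var}(R_2-cR_1-b\cdot R').
\]

Let $L=R_2-cR_1-b\cdot R'$ attain the last minimum. Since $[R_1,L]=2i$, the
entropic uncertainty relation~\cite{bbm} gives
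$h_\rho(R_1)+h_\rho(L)\ge\ln2\pi e$ for the differential entropies in any state
with finite second moments. Consequently
$h_\rho(R_1)\ge\frac12\ln(2\pi e/\operatorname{Var}_\rho L)$. The $\pi$-average of
$\operatorname{Var}_\rho L$ is at most $\sigma$, and
$h_{\bar\rho}(R_1)\le\frac12\ln(2\pi e\,\alpha_{11})$. By Jensen's inequality,
the information in $y$ is at most $\frac12\ln(\alpha_{11}\sigma)$.

Given $y$, the other modes carry a new encoding, whose average is the conditional
state of $\bar\rho$. Let $\alpha(y)$ be its covariance matrix. Each $b\cdot R'$
commutes with $R_1$, and conditional expectation is the best mean-square
predictor. Hence $\E\,\alpha(y)\le\alpha'$. By the induction hypothesis and the
concavity of $\ln\det$, the remaining steps yield at most
$\frac12\E\ln\det\alpha(y)\le\frac12\ln\det\alpha'$. The chain rule and
\eqref{schur} prove \eqref{det}.

For equality, bring $\alpha$ to its Williamson form $\bigoplus_i\nu_iI$. In mode
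$i$, use squeezed states with covariance $\operatorname{diag}(1/\nu_i,\nu_i)$,
displaced normally along $R_1$ with variance $\nu_i-1/\nu_i$. Measuring $R_1$ in
every mode gives $\sum_i\ln\nu_i=\frac12\ln\det\alpha$.
\end{proof}

\section{Proof of the lower bound \eqref{gain}}

\begin{proof}[Proof of Proposition~\ref{p-gain}]
Rescale the coherent amplitude as $\xi=x\sqrt{(1+\eta N)/(2N)}$. In the usual
Gaussian encoding, $\xi_1$ and $\xi_2$ are independent centered normal variables
of precision $r_0=1/(1+\eta N)\le1/2$. Spending a fraction $j$ of the light on
one quadrature raises its posterior precision to $r=(1+2Nj)/(1+\eta N)$.
Efficiency $\eta$ thus allows any final precisions $r_1,r_2\ge r_0$ with
$r_1+r_2=2$. Let $m_r$ be the posterior mean of $\xi_1$ at precision $r$ for this
Gaussian encoding, and let $\E_G$ denote the corresponding expectation. Under
$\E_G$, the variable $m_r$ is centered normal with variance $1/r_0-1/r$.

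\emph{The encoding.} Put $\omega=\sqrt5$ and multiply the density of $\xi_1$ by
$1+\sin\omega\xi_1$. The sine is odd, so the normalization and the mean photon
number are unchanged.

\emph{The receiver.} Put $\theta=1/10$. The first detector measures $R_1$ up to
$r=1-\theta$. Its outcome determines $u=\sin\omega m_{1-\theta}$. The remaining
light is split so that the second detector continues the measurement of $R_1$ up
to $r_1=1-\theta u$, and the third measures $R_2$ up to $r_2=1+\theta u$.

\emph{The information.} View the measurement of $R_1$ as the continuous
observation \eqref{record}, with $r$ as time. Its law under the new encoding has
the following density relative to its law under the Gaussian encoding:
\[
Z_r=1+f_r\sin\omega m_r,\qquad f_r=e^{-\omega^2/(2r)} .
\]
This is the conditional expectation of $1+\sin\omega\xi_1$, hence a martingale
under $\E_G$, and $r_1$ is a stopping time. Write $m=m_{r_1}$ and $Z=Z_{r_1}$.
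The posterior density of $\xi_1$ is $\varphi(\xi_1)(1+\sin\omega\xi_1)/Z$, where
$\varphi$ is the normal density with mean $m$ and precision $r_1$. The logarithm
of its ratio to the prior density is
\[
\tfrac12\ln(r_1/r_0)-\tfrac12r_1(\xi_1-m)^2+\tfrac12r_0\xi_1^2-\ln Z .
\]
Here $r_0\xi_1^2$ has expectation $1$. The identity
$r_1(\xi_1-m)^2\varphi=\varphi+r_1^{-1}\partial_m^2\varphi$ shows that the
posterior expectation of $r_1(\xi_1-m)^2$ is $1-\omega^2(Z-1)/(r_1Z)$. Given the
outcomes, $\xi_2$ is independent of $\xi_1$ and normal with precision $r_2$, so
it contributes the expectation of $\frac12\ln(r_2/r_0)$. Altogether,
\begin{multline}\label{exact}
\mathcal I-\ln(1+\eta N)=\frac12\,\E_G\bigl[Z\ln(1-\theta^2u^2)\bigr]\\
+\frac{\omega^2}2\,\E_G\frac{Z-1}{1-\theta u}-\E_G[Z\ln Z].
\end{multline}

Given the first outcome, $Z$ has $\E_G$-mean $1+f_{1-\theta}u$, and the law of
$u$ under $\E_G$ is symmetric. Hence
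\begin{align*}
\E_G\bigl[Z\ln(1-\theta^2u^2)\bigr]&=\E_G\ln(1-\theta^2u^2)
\ge-\frac{\theta^2}{1-\theta^2}\,\E_Gu^2,\\
\E_G\frac{Z-1}{1-\theta u}&=f_{1-\theta}\,\E_G\frac{\theta u^2}{1-\theta^2u^2}
\ge\theta f_{1-\theta}\,\E_Gu^2 .
\end{align*}
For the last term of \eqref{exact}, note that $Z_r\ln Z_r$ is a submartingale and
$r_1\le1+\theta$. The power series gives
$(1+c)\ln(1+c)\le c+\frac12c^2(1+|c|)$ for $|c|<1$. Since also
$\E_G\sin^2\omega m_{1+\theta}\le1/2$,
\[
\E_G[Z\ln Z]\le\E_G[Z_{1+\theta}\ln Z_{1+\theta}]
\le\tfrac14f_{1+\theta}^2(1+f_{1+\theta}).
\]

Now $f_{1-\theta}=e^{-25/9}>0.062$ and $f_{1+\theta}=e^{-25/11}<0.104$. For
$\eta N\ge1$,
\[
\E_Gu^2=\tfrac12\bigl(1-e^{-10(\eta N-1/9)}\bigr)>0.499 .
\]
The right side of \eqref{exact} therefore exceeds
\[
0.499\,(0.0155-0.0051)-0.003>\frac1{500}.\qedhere
\]
\end{proof}

For the pure-loss channel with coherent signals and $\eta N>2.572\ldots$,
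Ref.~\cite{tg} gives $\ln(1+\eta N)$ as the capacity over all Gaussian receivers
with feedforward. Proposition~\ref{p-gain} is a counterexample. The argument
of~\cite{tg} begins by removing feedforward with the help of conditional
displacements. The example shows that an outcome-dependent beam splitter cannot
be removed in this way when the prior is not Gaussian. The results of~\cite{tg}
for fixed receivers are unaffected.

\section{Conclusions}

The Gaussian encoding and the capacity formula \eqref{beyond}, known for a fixed
measurement, remain optimal over all one-mode Gaussian receivers with feedforward
under condition \eqref{low}. For ideal detectors they remain optimal at all
energies and over joint receivers on any number of modes. For every $\eta<1$,
however, the Gaussian maximizers conjecture fails for receivers with feedforward
at high energy. The advantage over $C_G$ is governed by $\eta(1-\eta)N$. It is at
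most this quantity, it is at least $1/500$ nats once this quantity reaches $7/2$,
and it never exceeds one bit.

The advantage has a simple origin. With a Gaussian encoding, the posterior
variance does not depend on the outcome, so the receiver has nothing to adapt to.
A ripple in the prior makes some outcomes more ambiguous than others, and the
receiver can spend more light on those. For a ripple of high enough frequency
this gain outweighs the loss of output entropy.

We have not determined $C(\eta,N)$ for $\eta<1$ outside the range \eqref{low},
nor whether $C_\infty=C$ inside it. The constant $1/500$ has not been optimized.

\begin{thebibliography}{99}

\bibitem{ghg} V. Giovannetti, A. S. Holevo, R. Garc\'ia-Patr\'on, A solution of
Gaussian optimizer conjecture for quantum channels, Commun. Math. Phys.
\textbf{334}, 1553 (2015).

\bibitem{hk} A. S. Holevo, A. A. Kuznetsova, Information capacity of continuous
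variable measurement channel, J. Phys. A \textbf{53}, 175304 (2020).

\bibitem{h} A. S. Holevo, Log-Sobolev inequality and proof of Hypothesis of the
Gaussian Maximizers for the capacity of quantum noisy homodyning,
arXiv:2204.10626.

\bibitem{hf} A. S. Holevo, S. N. Filippov, Proof of the Gaussian maximizers
conjecture for the communication capacity of noisy heterodyne measurements,
arXiv preprint (June 2022). See also: Quantum Gaussian maximizers and
log-Sobolev inequalities, Lett. Math. Phys. \textbf{113}, 10 (2023).

\bibitem{ji} S.-W. Ji, Gaussian optimality of energy-constrained one-shot
communication through single-mode bosonic Gaussian channels, arXiv:2608.17239.

\bibitem{alg} G. Adesso, L. Lami, V. Giovannetti, Classical capacity of
single-mode bosonic Gaussian channels, arXiv:2610.22308.

\bibitem{ga} Y. Gao, G. Adesso, Entanglement cost and classical capacity of
multimode Gaussian states and channels, arXiv:2611.22915.

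\bibitem{wiseman} H. M. Wiseman, Adaptive phase measurements of optical modes:
going beyond the marginal $Q$ distribution, Phys. Rev. Lett. \textbf{75}, 4587
(1995).

\bibitem{wk} H. M. Wiseman, R. B. Killip, Adaptive single-shot phase
measurements: the full quantum theory, Phys. Rev. A \textbf{57}, 2169 (1998).

\bibitem{bargatin} I. Bargatin, Mutual information-based approach to adaptive
homodyne detection of quantum optical states, arXiv:quant-ph/0505197.

\bibitem{tg} M. Takeoka, S. Guha, Capacity of optical communication in loss and
noise with general quantum Gaussian receivers, Phys. Rev. A \textbf{89}, 042309
(2014); arXiv:1401.5132.

\bibitem{lee} J. Lee, S.-W. Ji, J. Park, H. Nha, Gaussian benchmark for optical
communication aiming towards ultimate capacity, arXiv:1606.00962.

\bibitem{rmg} M. Rosati, A. Mari, V. Giovannetti, The capacity of coherent-state
adaptive decoders with interferometry and single-mode detectors,
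arXiv:1703.05701.

\bibitem{lehec} J. Lehec, Representation formula for the entropy and functional
inequalities, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{49}, 885 (2013).

\bibitem{hall} M. J. W. Hall, Gaussian noise and quantum-optical communication,
Phys. Rev. A \textbf{50}, 3295 (1994).

\bibitem{bbm} I. Bia{\l}ynicki-Birula, J. Mycielski, Uncertainty relations for
information entropy in wave mechanics, Commun. Math. Phys. \textbf{44}, 129
(1975).

\end{thebibliography}

\end{document}
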